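# Exact boundaries of the hysteresis windows of the spin-S anisotropic Heisenberg model

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Multiple hysteresis in the spin-$S$ anisotropic Heisenberg ferromagnet is studied on the hypercubic lattice, with no effective field approximation. At zero temperature, for every $S\ge1$ and every crystal field $d<0$, the saturated state has a hysteresis window if and only if $(2S\Delta-1)|d|<zS\Delta(1-\Delta)$, where $z$ is the coordination number. For $S=1$ on the square lattice, this replaces the effective field threshold $\Delta=0.591$ by the exact curve $\Delta_c=(2-|d|+\sqrt{d^2+4})/4$.

For large $|d|$ in two or more dimensions, the plateaus $m=k$ and $m=k+1$ are joined by a first order transition at low temperature if $\Delta<1/[S(S+1)-k(k+1)]$. For larger $\Delta$ there is no such direct transition at any temperature. The closing of each window is described by an explicit cubic polynomial, which also gives the $1/|d|$ shift of its threshold.

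## 2. Introduction

A ferromagnet with a strong easy-plane crystal field is magnetized in steps, and each step can carry its own hysteresis window. Using effective field theory (EFT) with a two-spin cluster, Akıncı [1] found a double loop for the spin-1 XXZ model on the square lattice. In that calculation it disappears when the transverse exchange ratio $\Delta$ exceeds $0.591$ or the reduced temperature exceeds $0.630$. Loops with $2S$ windows were later obtained by EFT for the spin-$S$ Blume–Capel model [2] and for its Heisenberg and alloy extensions (see [3]). These calculations have no error control. The other related works fall into ground state studies and finite temperature studies.

For the ground state, Nishida, Kato and Batista [4] computed the two-magnon scattering length of the model on the cubic lattice. Wierschem et al. [5] combined this kind of two-body information with a Landau expansion and Monte Carlo data to locate a tricritical point of a spin-1 antiferromagnet. The curve in Theorem 1 below is the zero of the scattering length of [4]. A two-magnon calculation, however, cannot exclude an earlier instability involving many magnons. The new ingredient here is an inequality valid for any number of magnons.

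The reduction of a magnetization step to a spin-1/2 model is well known, see e.g. [6]. Morera et al. [7] showed, for a Bose chain, that its second order corrections can produce a partially filled liquid. The same mechanism underlies Theorem 3.

At finite temperature, Kennedy [8] proved long range order for every easy-axis exchange anisotropy, with the two phases related by spin reversal. Quantum Pirogov–Sinai theory [9,10] needs no symmetry, but it treats the transverse exchange as a small perturbation and so does not reach the threshold. We combine space-time coarse graining, an idea used by Yarotsky [11] for unique ground states, with Zahradník's truncation [12].

The aim of this work is to determine the boundaries of the windows for the quantum lattice model itself. Sec. 3 gives the model and formulation, Sec. 4 the results and their proofs, and Sec. 5 the conclusions. The contour estimates are in the Appendix.

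## 3. Model and Formulation

We work on $\mathbb Z^\nu$, with $z=2\nu$. The temperature $t$, field $h$ and crystal field $d<0$ are measured in units of the exchange $J$. The Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle}\left(\Delta T_{ij}+S_i^zS_j^z\right)+|d|\sum_i(S_i^z)^2-h\sum_iS_i^z,\qquad T_{ij}=S_i^xS_j^x+S_i^yS_j^y, \tag{1}$$

with $S\ge1$ and $0<\Delta\le1$.

Let $p=\lim t|\Lambda|^{-1}\ln\mathrm{Tr}\,e^{-\mathcal H/t}$. At $t=0$, $p$ is minus the ground state energy per site. The function $p$ is convex in $h$ and independent of boundary conditions. Its left and right derivatives are the magnetizations $m_-(h)$ and $m_+(h)$. We repeatedly use the fact that, for a convergent sequence of convex functions, limits of subgradients are subgradients of the limit. Finite systems are periodic unless stated otherwise.

### 3.1 Magnon representation

Let $\Omega$ be the saturated state and $a_i=S-S_i^z$ the magnon number at site $i$. Put

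$$u=|d|/z,\qquad h_{\rm sw}=(2S-1)|d|-zS(1-\Delta).$$

Substitution in Eq. (1) gives

$$\mathcal H-E_\Omega=\sum_{\langle ij\rangle}B_{ij}+(h-h_{\rm sw})\sum_ia_i, \tag{2}$$

$$B_{ij}=-\Delta T_{ij}+S\Delta(a_i+a_j)-a_ia_j+u\left[a_i(a_i-1)+a_j(a_j-1)\right].$$

The nonzero matrix elements of $T$ are

$$\langle a+1,b-1|T|a,b\rangle=\tfrac12\sqrt{(a+1)(2S-a)\,b\,(2S-b+1)}$$

and their transposes. The one-magnon energies are $h-h_{\rm sw}+2S\Delta\sum_{\alpha=1}^{\nu}(1-\cos p_\alpha)$, so spin waves become unstable exactly at $h_{\rm sw}$.

Set $\eta=u/(S\Delta)$, and define $\varphi$ and $w_0$ by

$$\varphi(0)=1,\qquad\frac{\varphi(a+1)}{\varphi(a)}=\frac1{1+\eta a}\sqrt{\frac{2S-a}{a+1}},\qquad w_0=\frac{u(2S\Delta-1)-S\Delta(1-\Delta)}{u+S\Delta}.$$

**Lemma 1.** *For a two-site vector $\psi(a,b)=\varphi(a)\varphi(b)f(a,b)$,*

$$\langle\psi,B\psi\rangle=\sum_{a,b}w(a,b)|\psi(a,b)|^2+\sum_{a<2S,\ b>0}\kappa_{ab}\,|f(a+1,b-1)-f(a,b)|^2, \tag{3}$$

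*with all $\kappa_{ab}>0$. Here $w(a,b)=0$ if $ab=0$, $w(1,1)=w_0$, and $w(a,b)>ab\,w_0$ in all other cases.*

*Proof.* Let $\Phi=\varphi\otimes\varphi$. Since $B$ is real and symmetric, expanding the squares gives Eq. (3) with

$$w=B\Phi/\Phi,\qquad \kappa_{ab}=\Delta\langle a+1,b-1|T|a,b\rangle\,\Phi(a,b)\,\Phi(a+1,b-1).$$

Write $r_{ab}=[1+\eta(b-1)]/(1+\eta a)$. The definition of $\varphi$ gives

$$2\,T\Phi/\Phi=b(2S-a)\,r_{ab}+a(2S-b)\,r_{ba}.$$

From $(2S-a)/(1+\eta a)=2S-a(1+2S\eta)/(1+\eta a)$ we get

$$b(2S-a)\,r_{ab}=2Sb\,[1+\eta(b-1)]-ab\,(1+2S\eta)\,r_{ab}.$$

Because $S\Delta\eta=u$, all one-site terms cancel in $B\Phi/\Phi$. What remains is

$$w(a,b)=ab\left[(\Delta+2u)\,\frac{r_{ab}+r_{ba}}2-1\right].$$

For $a,b\ge1$,

$$r_{ab}r_{ba}=\frac{1+\eta(a-1)}{1+\eta a}\cdot\frac{1+\eta(b-1)}{1+\eta b}\ge\frac1{(1+\eta)^2},$$

with equality only at $a=b=1$. The arithmetic–geometric mean inequality and the identity $w_0=(\Delta+2u)/(1+\eta)-1$ finish the proof. ∎

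### 3.2 Representation near a magnetization step

Fix $k\in\{-S,\dots,S-1\}$ and define

$$c_k=S(S+1)-k(k+1),\qquad\Delta_k=1/c_k,\qquad\lambda=\Delta/\Delta_k,$$

$$n_i=S_i^z-k,\qquad U=|d|-\nu,\qquad\mu=h-(2k+1)U.$$

Up to a multiple of the identity,

$$\mathcal H=\sum_{\langle ij\rangle}v_{ij}+U\sum_in_i(n_i-1)-\mu\sum_in_i,\qquad v_{ij}=\tfrac12(n_i-n_j)^2-\Delta T_{ij}. \tag{4}$$

With this normalization, the slope of $p$ in $\mu$ is $m-k$.

Let $Q_i$ be the projection on $n_i\notin\{0,1\}$, so that $n_i(n_i-1)\ge2Q_i$. Let $\Pi=(1-Q_i)(1-Q_j)$. The operator $\Pi v\Pi$ vanishes on $|00\rangle$ and $|11\rangle$. On the span of $|10\rangle$ and $|01\rangle$ it equals

$$\frac12\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix}. \tag{5}$$

For any Hermitian two-site operator $Y$ with $\|Y\|\le C$ and any $\delta>0$, the Cauchy–Schwarz inequality gives

$$Y\ge\Pi Y\Pi-\delta-(C+C^2/\delta)(Q_i+Q_j). \tag{6}$$

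## 4. Results and Discussion

### 4.1 Ground state phase diagram

Let $h_s$ be the smallest field above which $\Omega$ has the ground state energy per site. Then $m_\pm(h)<S$ for $h<h_s$.

A bath coupled linearly to the spins changes the magnon number by at most one. At zero temperature it therefore induces no golden rule transition out of $\Omega$ as long as $h>h_{\rm sw}$. If $h_s>h_{\rm sw}$, a descending field leaves the sample saturated on $(h_{\rm sw},h_s)$, although the ground state there is macroscopically unsaturated. We call this interval the *saturation window*.

The inequality $w_0<0$ is equivalent to $\Delta<\Delta_c$, where

$$\Delta_c=\tfrac12\left[1-2u+\sqrt{(1-2u)^2+4u/S}\right]. \tag{7}$$

**Theorem 1.** *Let $t=0$, $\nu\ge1$, $S\ge1$ and $d<0$.*

*(a) If $\Delta<\Delta_c$, then $h_s>h_{\rm sw}$, so the saturation window is open.*

*(b) If $\Delta\ge\Delta_c$, then $h_s=h_{\rm sw}$ and $m_-(h_s)=S$. There is no saturation window, and saturation is reached continuously.*

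*Proof.* Consider the normalized product state with one-site amplitudes $s^a\varphi(a)$. On each bond $f\propto s^{a+b}$, so the second sum in Eq. (3) vanishes. Since $\varphi(1)^2=2S$, the energy per site relative to $\Omega$ is

$$2S(h-h_{\rm sw})\left[s^2+O(s^4)\right]+4\nu S^2w_0\,s^4+O(s^6).$$

For $h<h_{\rm sw}$ this is negative at small $s$, so $h_s\ge h_{\rm sw}$ always. If $w_0<0$, it is also negative at $h=h_{\rm sw}$, and hence at slightly larger fields. This proves (a).

If $w_0\ge0$, Lemma 1 gives $B_{ij}\ge0$, and Eq. (2) gives $h_s=h_{\rm sw}$.

To prove continuity, take infinite volume limits of translation invariant ground states at fields $h<h_{\rm sw}$ where $p$ is differentiable. Comparison with $\Omega$ gives $\nu\langle B_{ij}\rangle\le2S(h_{\rm sw}-h)$. A limit as $h\uparrow h_{\rm sw}$ is a translation invariant state with

$$\langle B_{ij}\rangle=0,\qquad\langle a_i\rangle=S-m_-(h_s).$$

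Its restriction to any cube is supported on the common kernel of the $B_{ij}$ in that cube.

Write a vector of this kernel as $f\prod_i\varphi(a_i)$. By Eq. (3), $f$ is unchanged when one magnon moves along a bond. Thus $f$ depends only on the total magnon number $N$. Also by Eq. (3), $f$ vanishes when some bond has $a\ge2$ and $b\ge1$. Every $N\ge3$ admits such a configuration, so each cube contains at most two magnons. Taking large cubes gives $\langle a_i\rangle=0$. ∎

The curve $\Delta_c$ decreases from $1$ at $d=0$ to $1/(2S)$ as $d\to-\infty$.

Spin reversal gives a second window $(-h_s,-h_{\rm sw})$. The two windows are disjoint exactly when $h_{\rm sw}\ge0$. For the model of [1], with $S=1$ and $z=4$, there are therefore two separate saturation windows exactly when

$$1-\frac{|d|}4\le\Delta<\frac{2-|d|+\sqrt{d^2+4}}4. \tag{8}$$

| $d$ | $-2$ | $-4$ | $-8$ | $-\infty$ |
|---|---|---|---|---|
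| $\Delta_c$ | $0.707$ | $0.618$ | $0.562$ | $1/2$ |

The EFT value $0.591$ is attained at $d\approx-5.3$. It is neither an upper bound for all $d$ nor the strong crystal field limit.

### 4.2 Hysteresis behaviors at finite temperature

At positive temperature we use two signatures of a window. One is a first order transition between neighboring plateaus. The other is a field interval in which a finite sample retains the magnetization of its surroundings.

**Theorem 2.** *Let $\nu\ge2$.*

*(a) Let $\Delta<\Delta_k$ and $\varepsilon>0$. There are $d_0,t_0,c>0$ and an integer $\ell$ with the following property. For $|d|\ge d_0$ and $0\le t\le t_0$, there is a field $h^*$ within $\varepsilon$ of $(2k+1)(|d|-\nu)$ such that*

$$m_-(h^*)\le k+\varepsilon,\qquad m_+(h^*)\ge k+1-\varepsilon. \tag{9}$$

*Moreover, let $t>0$ and $q\in\{0,1\}$. Take a cube of side $L\in\ell\mathbb N$, with the outside spins frozen to the vector $(0,0,k+q)$. Its magnetization per site is within $\varepsilon$ of $k+q$ throughout $|h-h^*|\le c/L$.*

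*(b) Let $\Delta>\Delta_k$. There are $\varepsilon,d_0>0$ such that, for $|d|\ge d_0$, Eq. (9) fails at every field and every temperature $t\ge0$.*

Part (a) is proved in the Appendix.

*Proof of (b).* We first dispose of high temperatures. The bond terms change $p$ by at most a constant $C$ independent of $d$. Without them, $\partial_h^2p\le S^2/t$. A magnetization jump of size $j$ at $h$ therefore satisfies, for every $s>0$,

$$js\le p(h+s)+p(h-s)-2p(h)\le S^2s^2/t+4C.$$

Hence $j\le4S\sqrt{C/t}$, and it suffices to consider $t\le t_1$ for a constant $t_1$.

Let $p_{\rm eff}$ be the pressure of Eq. (4) restricted to $n_i\in\{0,1\}$. The min-max principle gives $p\ge p_{\rm eff}$.

For an upper bound, apply Eq. (6) to every $v_{ij}$. The resulting operator commutes with all $Q_i$. We sum over the sets of sites with $Q_i=1$, noting that removing a site from the restricted model changes its energy by a bounded amount. For $\mu$ in a bounded interval this gives

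$$p\le p_{\rm eff}+\nu\delta+t\ln\left(1+2S\,e^{-(2U-C_\delta)/t}\right),$$

with $C_\delta$ independent of $U$. Thus $p\to p_{\rm eff}$ as $U\to\infty$, uniformly for $t\le t_1$ and bounded $\mu$.

The function $p_{\rm eff}$ is jointly continuous, and its slopes in $\mu$ lie in $[0,1]$. It also satisfies $p_{\rm eff}-\max(0,\mu)\to0$ as $|\mu|\to\infty$, uniformly in $t\le t_1$.

Suppose that Eq. (9) holds along a sequence with $U\to\infty$ and $\varepsilon\to0$. By convexity and the properties just stated, the jump positions $\mu$ stay bounded. Along a subsequence we obtain a point $(t,\mu^*)$ at which $p_{\rm eff}$ has both subgradients $0$ and $1$. Together with its behavior at $\pm\infty$, this forces $p_{\rm eff}(t,\mu)=\max(0,\mu)$.

However, by Eq. (5), the trial state $\bigotimes_i(|0\rangle+|1\rangle)/\sqrt2$ gives $p_{\rm eff}(t,0)\ge\nu(\lambda-1)/4>0$. This is a contradiction. ∎

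Since $c_k$ is largest at the center, the plateau-to-plateau transitions disappear from the inside out as $\Delta$ grows. For large $|d|$:

- $S=1$ has two for $\Delta<1/2$.
- $S=3/2$ has three for $\Delta<1/4$, and two for $1/4<\Delta<1/3$.
- $S=2$ has four for $\Delta<1/6$, and two for $1/6<\Delta<1/4$.

None remains for $\Delta>1/(2S)$, in agreement with the limit of Eq. (7).

### 4.3 Closing of the windows

The region near $\Delta_k$ is resolved on the scale $1/|d|$. Noting that $c_S=c_{-S-1}=0$, define

$$g_\pm=\frac{c_{k\pm1}}{4c_k},\qquad P(\rho)=z^2\rho^2-z(z-1)\rho^3,$$

$$F(\rho)=-(\nu\sigma+zg_+g_-)\,\rho(1-\rho)-\tfrac12g_+P(\rho)-\tfrac12g_-P(1-\rho). \tag{10}$$

**Theorem 3.** *Let $t=0$, $\nu\ge1$, $\Delta=\Delta_k(1+\sigma/U)$ and $\mu=y/U$, with $\sigma$ and $y$ fixed. As $d\to-\infty$, $m_\pm-k$ converges to the minimizer of $F(\rho)-y\rho$ on $[0,1]$, whenever this minimizer is unique. The limiting curve has a jump if $\sigma<\sigma_k$ and is continuous if $\sigma>\sigma_k$, where*

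$$\sigma_k=\max\{zg_+-(2z-3)g_-,\ zg_--(2z-3)g_+\}-2g_+g_-. \tag{11}$$

*Proof.* We use a Schrieffer–Wolff transformation (see [13] for the general method). Let $\mathcal H_0=U\sum_i n_i(n_i-1)$, and evaluate $v$ at $\Delta=\Delta_k$. Write $\sum v=V_d+V_o$, where

$$V_d=\sum\left[\Pi v\Pi+(1-\Pi)v(1-\Pi)\right].$$

On each bond, $(1-\Pi)v\Pi=R_2+R_4$ with $[\mathcal H_0,R_j]=jUR_j$. Up to exchange of the two sites, the transitions are:

| Operator | Transition | Squared amplitude |
|---|---|---|
| $R_2$ | $(1,1)\to(2,0)$ | $g_+$ |
| $R_2$ | $(0,0)\to(1,-1)$ | $g_-$ |
| $R_4$ | $(1,0)\to(2,-1)$ | $4g_+g_-$ |

Put

$$X=-\frac1U\sum_{\rm bonds}\ \sum_{j=2,4}\frac{R_j-R_j^\dagger}{j},$$

so that $[\mathcal H_0,X]=-V_o$. The commutator $[\mathcal H,X]$ is a sum of local terms bounded uniformly in $U$. Taylor's formula, whose remainder is at most one sixth of the norm of the third commutator, therefore gives

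$$e^{-X}\mathcal He^X=\mathcal H_0+V_d+W/U+O(|\Lambda|/U^2), \tag{12}$$

$$W=\left[V_d+\tfrac12V_o,\ UX\right]-\sigma\Delta_k\sum T_{ij}-y\sum n_i.$$

The interaction $W$ has finite range, conserves $\sum n_i$, and does not depend on $U$.

Let $E_{ij}$ exchange two sites. By Eq. (5) at $\lambda=1$, for large $U$,

$$\mathcal H_0+V_d\ge\tfrac12\sum\Pi(1-E_{ij})\Pi+\sum Q_i. \tag{13}$$

The left side annihilates $\Phi_\rho=\bigotimes_i(\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle)$. In this state, the commutator term of $W$ has expectation

$$-\sum_{j=2,4}\frac1j\Big\|\sum_{\rm bonds}R_j\Phi_\rho\Big\|^2.$$

Vectors with different positions of the levels $2$ and $-1$ are orthogonal. The transitions into level $2$ at a given site contribute, for $j=2$,

$$g_+\,\rho\,[z\rho+z(z-1)\rho(1-\rho)]=g_+P(\rho).$$

Those into level $-1$ contribute $g_-P(1-\rho)$. For $j=4$ the squared norm per site is $4zg_+g_-\rho(1-\rho)$. Finally, $\Delta_k\langle T_{ij}\rangle=\rho(1-\rho)$. Altogether $\langle W\rangle/|\Lambda|=F(\rho)-y\rho$. The ground state energy per site $e$ thus satisfies

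$$\limsup_{U\to\infty}Ue\le\min_\rho\,[F(\rho)-y\rho].$$

Conversely, take translation invariant ground states of $\mathcal H_0+V_d+W/U$. In them, the left side of Eq. (13) has expectation $O(1/U)$ per site. Let $\Lambda\to\mathbb Z^\nu$ and then $U\to\infty$ along subsequences. The limit state has $\langle Q_i\rangle=0$ and $\langle E_{ij}\rangle=1$, so it is invariant under all finite permutations of sites.

By Størmer's theorem [14], a permutation invariant state is a mixture of products of identical one-site states. These one-site states are pure, because $\langle E_{ij}\rangle=1$. Up to a rotation about the $z$ axis, the products are therefore the states $\Phi_\rho$. Since $\mathcal H_0+V_d\ge0$, we obtain the matching lower bound on $Ue$.

Thus the concave functions $y\mapsto Ue$ converge, and so do their derivatives wherever the limit is differentiable. This proves the first statement.

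The function $F''$ is affine, and $\min\{F''(0),F''(1)\}=z(\sigma-\sigma_k)$. So $F$ is strictly convex for $\sigma>\sigma_k$ and is not convex for $\sigma<\sigma_k$. ∎

For the outermost step, $g_+=0$ and $\sigma_{S-1}=z(2S-1)/(4S)$. This is exactly the $1/|d|$ term of Eq. (7), obtained here by an independent argument. In this limit, the curve $\Delta_c$ is therefore the boundary for a jump anywhere on that step.

For $S=1$ and $\sigma<z/4$, minimizing Eq. (10) gives a single jump on the step from $m=0$ to $m=1$. It ends at saturation and has size

$$\min\left\{1,\ \frac{z-4\sigma}{2(z-1)}\right\}.$$

On the square lattice, the jump is complete for $\sigma\le-1/2$. It then shrinks linearly and vanishes at $\sigma=1$.

## 5. Conclusion

The zero temperature boundary of the saturation window has been found exactly, for all spins $S\ge1$, all negative crystal fields and all dimensions. For strong crystal field, each of the $2S$ steps has its own sharp threshold $\Delta_k$ for a plateau-to-plateau transition. Below it, the transition persists at positive temperature. The way each jump closes is given by Eq. (10).

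The results have the following limits.

- The constants $t_0$ and $d_0$ are not optimized, so no exact counterpart of the EFT temperature $0.630$ is obtained.
- Theorem 1(a) proves metastability throughout $\Delta<\Delta_c$. A discontinuity of the equilibrium magnetization at finite $d$ is proved only in the range of Theorem 2(a).
- Theorem 2(b) excludes jumps from plateau to plateau. Smaller jumps are excluded only at $t=0$: at saturation by Theorem 1(b), and in the limiting curve by Theorem 3.
- Loop areas at a finite sweep rate depend on the dynamics and are not computed.

## Appendix: Contour estimates and proof of Theorem 2(a)

### A.1 Paths and contours

Expand $e^{-\beta\mathcal H}$, $\beta=1/t$, in the off-diagonal part of Eq. (4). The trace becomes a sum over time-periodic paths $n(i,s)$. Each jump on a bond has weight $\Delta\langle\cdot|T|\cdot\rangle\,ds$, and the diagonal energy contributes its exponentiated time integral. All weights are nonnegative.

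Fix an integer $\ell$ and let $\beta\ge4\ell$. Put

$$M=\lfloor\beta/\ell\rfloor,\qquad\tau=\beta/M\in[\ell,2\ell],\qquad\theta=\mu\ell^\nu\tau.$$

A *cell* is a cube of $\ell^\nu$ sites times a closed time interval of length $\tau$. The cells form $G=\mathbb Z^\nu\times\mathbb Z_M$. Two cells are adjacent if their distance in the maximum norm is one.

For $q\in\{0,1\}$, a cell is *$q$-pure* if $n\equiv q$ on it. It is *$q$-good* if it and all adjacent cells are $q$-pure. A cell that is neither 0-good nor 1-good is *bad*. We consider paths with finitely many bad cells.

Let $\gamma$ be a connected component of the bad cells, and let $A$ be a component of $G\setminus\gamma$. We claim that all cells of $A$ adjacent to $\gamma$ are good with the same label $q(A)$.

To see this, set $f=q$ on $q$-pure cells and $f=1/2$ on all others. Adjacent cells with different values of $f$ are both bad. Assign the increment of $f$ to edges inside $\gamma$, and zero to all other edges. This assignment sums to zero around every triangle of mutually adjacent cells. It also sums to zero around a time circle far from $\gamma$. These cycles generate all cycles of $G$, so the assignment is the gradient of a function $g$. Now $g-f$ is constant on $\gamma$, while $g$ is constant on $A$ together with its adjacent cells. The claim follows.

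A *contour* is a set $\gamma$ together with these labels. Since $\nu\ge2$, the complement has exactly one infinite component. Its label is the type of the contour, and the other components form $\mathrm{Int}\,\gamma$.

Let $\zeta(\gamma)$ be the total weight, on the cells of $\gamma$, of the paths whose only contour is $\gamma$. All jumps and all bonds with unequal values lie inside contours. The weights therefore factorize over contours, with a factor $e^{q\theta}$ for each $q$-good cell.

### A.2 The Peierls bound

**Lemma 2.** *Let $\lambda<1$ and $\kappa>0$. For every sufficiently large $\ell$ there is $U_0$ such that $\zeta(\gamma)\le e^{-\kappa|\gamma|}$ for all $U\ge U_0$, $\beta\ge4\ell$ and $|\theta|\le1$.*

*Proof.* Let $\chi_{ij}$ be the indicator of $n_i\ne n_j$. For a path, let $N_0$ count the jumps $01\leftrightarrow10$ and $N_1$ all other jumps. Put

$$Y=\int\Big(\sum\chi_{ij}+\sum Q_i\Big)\,ds.$$

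We first show that every path contributing to $\zeta(\gamma)$ satisfies

$$N_0+\ell N_1+Y\ge\ell|\gamma|/C_1,\qquad C_1=6\cdot5^\nu. \tag{14}$$

Fix a bad cell. Let $I$ be the concentric time interval of length $3\tau$, and let $\Lambda_3\subset\Lambda_5$ be the concentric cubes of sides $3\ell$ and $5\ell$. Suppose that no jump counted by $N_1$ touches $\Lambda_5\times I$, and that this region contributes less than $\ell$ to $Y$. Then $n\equiv q\in\{0,1\}$ on $\Lambda_5$ at some time $s_0\in I$, and only the values $0$ and $1$ occur in $\Lambda_5\times I$.

Since the cell is bad, the value $1-q$ occurs somewhere in $\Lambda_3\times I$. Follow this value through the exchanges towards time $s_0$. It must leave $\Lambda_5$, which takes at least $\ell$ jumps.

In every case, the region contributes at least $\ell$ to the left side of Eq. (14). Each contribution is counted by at most $C_1$ cells, so Eq. (14) holds.

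Choose $\alpha>0$ with $\lambda e^\alpha\le1-4\alpha$. Multiply each path weight by $e^{\alpha(N_0+\ell N_1+Y)}$. The result is the path weight of a modified Hamiltonian $\tilde{\mathcal H}$. Its two kinds of jump amplitudes are multiplied by $e^\alpha$ and $e^{\alpha\ell}$, and $\alpha(\sum\chi_{ij}+\sum Q_i)$ is subtracted from its diagonal.

Let $\tilde{\mathcal H}_r$ be its restriction, with free boundary, to the sites of $\gamma$ in time layer $r$. In that layer, project the sites which belong to $\gamma$ only in other layers onto their labels; this projection has rank one. Drop all remaining constraints on the paths. Since the trace norm is submultiplicative, Eq. (14) gives

$$\zeta(\gamma)\le e^{-\alpha\ell|\gamma|/C_1}\prod_r\mathrm{Tr}\,e^{-\tau\tilde{\mathcal H}_r}. \tag{15}$$

By Eq. (5), the modified bond operator satisfies

$$\Pi\tilde v\Pi\ge\left(\tfrac12-\alpha-\tfrac12\lambda e^\alpha\right)\chi\Pi\ge\alpha\chi\Pi.$$

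Apply Eq. (6) to $\tilde v-\alpha\chi$, with $\delta=1/(2\nu\ell^{\nu+1})$. For $U\ge U_0(\ell)$, the crystal field absorbs all terms proportional to $Q_i$. Using $|n_i|\le2S$ and $|\theta|\le1$, we get

$$\tau\tilde{\mathcal H}_r\ge\alpha\tau\sum\chi_{ij}-(2S+1)|\gamma_r|,$$

where $|\gamma_r|$ is the number of cells of $\gamma$ in layer $r$.

Keep only the bonds of a spanning tree in each cube of side $\ell$. The trace in Eq. (15) is then at most

$$\left[e^{2S+1}(2S+1)\left(1+2Se^{-\alpha\ell}\right)^{\ell^\nu}\right]^{|\gamma_r|}.$$

The bracket stays bounded as $\ell\to\infty$, so the first factor in Eq. (15) proves the lemma. ∎

### A.3 Coexistence

Let $V\subset G$ be finite with connected complement. Let $V^\circ$ consist of its cells not adjacent to the complement. Let $Z_q(V)$ be the weight on $V$ of the paths for which every cell outside $V^\circ$ is $q$-good.

Summing over external contours and iterating, as in [12,15], gives

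$$Z_q(V)=e^{q\theta|V|}\sum_{\{\gamma\}}\prod_\gamma K_q(\gamma),\qquad K_q(\gamma)=\zeta(\gamma)\,e^{-q\theta|\gamma|}\prod_{A\subset\mathrm{Int}\,\gamma}\frac{Z_{q(A)}(A)}{Z_q(A)}. \tag{16}$$

The sum runs over families of mutually nonadjacent contours of type $q$ in $V^\circ$. The product in $K_q$ runs over the components of the interior.

Define $Z_q'$ by replacing $K_q$ with $\min\{K_q,e^{-\kappa|\gamma|/2}\}$. At most $C^n$ contours of size $n$ contain a given cell, with $C$ depending only on $\nu$. For large $\kappa$, the Kotecký–Preiss cluster expansion [16] therefore converges uniformly in $M$ and $|\theta|\le1$. It yields continuous functions $\pi_q(\theta)$ such that

$$|\pi_q-q\theta|\le\varepsilon_\kappa,\qquad\big|\ln Z'_q(V)-\pi_q|V|\big|\le\varepsilon_\kappa|V\setminus V^\circ|, \tag{17}$$

where $\varepsilon_\kappa\to0$ as $\kappa\to\infty$.

The difference $\pi_1-\pi_0$ changes sign on $[-1,1]$, so it vanishes at some $\theta^*$. Let $h^*$ be the corresponding field. Then $|\mu|\le\ell^{-\nu-1}$, which is at most $\varepsilon$ for large $\ell$.

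At $\theta^*$ the truncation has no effect. We prove this by induction on $|\mathrm{Int}\,\gamma|$, for both types at once. By the induction hypothesis, $Z=Z'$ in each interior component $A$. The volume terms of Eq. (17) then cancel in Eq. (16), and $\sum_A|A\setminus A^\circ|\le3^{\nu+1}|\gamma|$. For large $\kappa$, Lemma 2 gives

$$K_q(\gamma)\le\exp\left[-\left(\kappa-1-2\cdot3^{\nu+1}\varepsilon_\kappa\right)|\gamma|\right]\le e^{-(\kappa-2)|\gamma|}\le e^{-\kappa|\gamma|/2}.$$

This closes the induction.

Now let $V$ consist of all cells over a cube of $R=L/\ell+4$ cells per side. Up to a constant factor, $Z_q(V)$ is the partition function of the cube of side $L$ with the frozen boundary of Theorem 2(a).

Every line in the first coordinate direction through an interior cell meets $\gamma$. Hence $|\mathrm{Int}\,\gamma|\le R|\gamma|$ for contours in $V$. Changing $\theta^*$ to $\theta$ changes any path weight by a factor of at most $e^{2S|\theta-\theta^*|}$ per cell. By Eq. (16), $K_q(\gamma)$ grows by at most $e^{7SR|\theta-\theta^*||\gamma|}$. Therefore

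$$K_q(\gamma)\le e^{-(\kappa-3)|\gamma|}\qquad\text{for }|\theta-\theta^*|\le1/(7SR).$$

This range contains $|h-h^*|\le c/L$ with $c=1/(70S\ell^\nu)$.

A cell that is not $q$-good lies in an external contour or in its interior. By Eq. (16), a given contour is external with probability at most $K_q(\gamma)$. It follows that

$$|\langle n_i\rangle-q|\le2S\sum_{n\ge1}(n+1)\,C^ne^{-(\kappa-3)n}\le\varepsilon$$

for large $\kappa$. This proves the statement about finite cubes, with $t_0=1/(4\ell)$ and $d_0=U_0+\nu$.

As $L\to\infty$ at $h=h^*$, the two boundary conditions give subgradients of the same function $p$. One is at most $k+\varepsilon$, and the other is at least $k+1-\varepsilon$. This proves Eq. (9) for $t>0$. All constants are independent of $t\le t_0$, so a convergent subsequence of the fields $h^*$ as $t\downarrow0$ gives Eq. (9) at $t=0$. ∎
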